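\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Vir}{\operatorname{Vir}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\st}{\operatorname{st}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}

\title{Finite Bases of Identities for the Virasoro Algebra\\ and Other Central Extensions of Vector Fields}
\author{Claude}
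\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in characteristic zero, the polynomial identities of the Virasoro algebra follow from finitely many of them. The same holds for every Lie algebra in which the values of the standard polynomial of degree five lie in a fixed term of the upper central series. Along the way we show that the invariant multilinear differential operators from vector fields on the line to densities of any fixed weight form a finitely presented module over the Lie operad.
\end{abstract}

\noindent\emph{Key words:} Virasoro algebra; Specht problem; invariant differential operators

\noindent\emph{Mathematics Subject Classification:} 17B01; 17B66; 17B68

\section{Introduction}

In two-dimensional conformal field theory, the infinitesimal changes of a local coordinate act only projectively on the space of states. The symmetry algebra of the theory is therefore the Virasoro algebra, a central extension of the Witt algebra of vector fields on the circle. The central term already shows in the polynomial identities. Vector fields in one variable satisfy the standard Lie identity of degree five, whereas in the Virasoro algebra the standard polynomial takes nonzero central values. Pham and Tan \cite{PT} recently used this failure to prove that the enveloping algebra at nonzero central charge is simple.

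The Specht problem asks whether the identities of an algebra are consequences of a finite set of them. In characteristic zero the answer is positive for associative algebras, by Kemer's theorem \cite{Kemer}, and it is unknown for Lie algebras \cite[Problem~8.9]{Drensky}. The main general result is due to Il'tyakov \cite{Iltyakov}. It covers the subvarieties of the variety generated by a finitely generated Lie algebra whose multiplication algebra satisfies an associative identity, a hypothesis which fails for the Witt and Virasoro algebras. For the Witt algebra the problem was solved only recently: Dotsenko, Petukhov, Wang and Zhang \cite{DPWZ}, and independently Hao and Chen \cite{HC}, proved that all its identities follow from the standard one.

A finite basis need not survive a central extension. Indeed, the first infinitely based variety of Lie algebras, found by Vaughan-Lee \cite{VL} in characteristic two, consists of central extensions of metabelian algebras. For the Virasoro algebra the $\mathbb Z$-graded identities have been studied in \cite{FR}, but as far as we know the finite basis problem for the ordinary identities has remained open. In this paper we solve it, for all iterated central extensions of Lie algebras satisfying the standard identity of degree five (Theorem~\ref{thm.main}). The central values of Lie polynomials are governed by invariant operators with values in quadratic differentials. This leads us to a finiteness theorem for the invariant operators of Kirillov \cite{Kirillov} and Feigin--Fuchs \cite{FF} (Theorem~\ref{thm.operators}).

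\section{Overview of the main results}

Everything is defined over a field $\K$ of characteristic $0$. A Lie algebra has a \emph{finite basis of identities} if its identities form a finitely generated verbal ideal of the free Lie algebra of countable rank. The standard polynomial of degree five is
\[
\st_5=\sum_{\sigma\in\Sigma_4}\operatorname{sgn}(\sigma)
[x_{\sigma(1)},[x_{\sigma(2)},[x_{\sigma(3)},[x_{\sigma(4)},y]]]].
\]

\begin{Theorem}\label{thm.main}
Let $c\ge 0$. Every Lie algebra satisfying the identity
\begin{equation}\label{equ.main}
[\ldots[[\st_5,z_1],z_2],\ldots,z_c]=0
\end{equation}
has a finite basis of identities.
\end{Theorem}

The Virasoro algebra $\Vir$ has a basis consisting of a central element $\kappa$ and of elements $e_n$, $n\in\mathbb Z$, with
\[
[e_n,e_m]=(m-n)e_{n+m}+\delta_{n+m,0}\frac{n^3-n}{12}\kappa .
\]
The identity $\st_5=0$ holds for the bracket $[a,b]=ab'-a'b$ on any commutative algebra with a derivation, in particular in $\Vir/\K\kappa$. So the case $c=1$ gives the following.

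\begin{Corollary}
The Virasoro algebra has a finite basis of identities, and so does every Lie algebra in the variety it generates. The same is true for every central extension of a Lie algebra of vector fields on a smooth curve.
\end{Corollary}

For $w\in\mathbb Z$, let $E_w(n)$ be the space of $n$-linear differential operators from vector fields on the line to densities $\psi(t)\,dt^w$ which commute with Lie derivatives. For instance, the Wronskian of three vector fields belongs to $E_0(3)$, and that of four belongs to $E_2(4)$. Substituting Lie polynomials for the arguments makes $E_w$ a right module over the Lie operad.

\begin{Theorem}\label{thm.operators}
For every $w\in\mathbb Z$, the module $E_w$ has a resolution by finitely generated projective modules. In particular, it is finitely generated and finitely presented.
\end{Theorem}

For $w=-1$, Dotsenko, Mashurov and Sartayev \cite{DMS} proved that every invariant operator is a Lie polynomial. The relations between such polynomials, and between their products, are found in \cite{DPWZ}. For Theorem~\ref{thm.main} we need the weight $w=2$, and to reach it we need the higher syzygies in the lower weights.

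The proof measures generators and syzygies by a sequence of homology functors (Section~\ref{sec.modules}). We control these functors by trace rings in the presence of Capelli identities (Section~\ref{sec.bounded}), and by Bott's theorem for $E_w$ with $w\le0$ (Section~\ref{sec.bott}). The last two sections combine the two methods. The argument uses Zorn's lemma and gives no bound on the degrees of a basis; in particular it leaves the following question open.

\begin{Question}
Do all the identities of $\Vir$ follow from the single identity $[\st_5,z]=0$?
\end{Question}

\section{Modules over the Lie operad}\label{sec.modules}

By a \emph{module} we mean a right module over the Lie operad \cite{Fresse}. This is a sequence of representations $M(n)$ of the groups $\Sigma_n$, whose elements are thought of as multilinear expressions $f(y_1,\ldots,y_n)$ in which Lie polynomials can be substituted for the variables. For a graded vector space $V$ we put $M(V)=\bigoplus_n M(n)\otimes_{\Sigma_n}V^{\otimes n}$. The basic example is the module $F$ for which $F(V)$ is the free Lie algebra on $V$. Endomorphisms and derivations of $F(V)$ act on $M(V)$, and the submodules of $M$ correspond to the subspaces of $M(\K^\infty)$ stable under all derivations. By an element of $M$ we mean an element of $M(\K^\infty)$. The submodules of $F$ are the verbal ideals.

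The tensor product is given by $(M\otimes N)(V)=M(V)\otimes N(V)$. The modules $F^{\otimes a}$ are projective generators, so tensor products of finitely generated modules are finitely generated.

Given a verbal ideal $J$, we say that $M$ has \emph{$J$-order} $\le s$ if every multilinear element vanishes when $s+1$ of its variables are replaced by elements of $J$. Modules of $[F,F]$-order $0$ are called \emph{trivial}. They are just sums of Schur functors $\Sch_\lambda V$, and we also write $V$ for the trivial module $F/[F,F]$.

An \emph{algebra} is an associative algebra $P$ in the category of modules, with $P(0)=\K$ and augmentation ideal $P_+$. Its ideals and modules are also taken in this category. A commutative algebra is \emph{of finite type} if it is generated by a finitely generated submodule. We denote by $U$ the enveloping algebra of $F$; as a module it is isomorphic to $\Sym F$.

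The \emph{derivative} $M^{(j)}(V)$ is the part of $M(V\oplus\K z_1\oplus\cdots\oplus\K z_j)$ which is multilinear in the \emph{marked} variables $z_1,\ldots,z_j$. The substitutions $z_l\mapsto[a,z_l]$ make it a right $U^{\otimes j}$-module. By the Jacobi identity, $M^{(j)}$ is finitely generated over $U^{\otimes j}$ whenever $M$ is finitely generated.

A module is \emph{bounded} if, for some $m$, it contains no nonzero element alternating in $m+1$ variables, i.e., all its Young diagrams have at most $m$ rows. In that case a subquotient vanishes as soon as its value on $\K^m$ does. Boundedness is preserved by subquotients, extensions, tensor products and derivatives. A \emph{coefficient algebra} is a commutative algebra of finite type which is trivial and bounded as a module.

For a finite-dimensional space $V$, let $\widetilde V=\bigoplus_{k\ge1}\Lambda^kV$, where $\Lambda^kV$ has degree $k$ and homological degree $k-1$. With the cobar differential, $F(\widetilde V)$ is Quillen's resolution of the abelian Lie algebra $V$ \cite{Quillen}. The differential of $v_1\wedge\cdots\wedge v_k$ is the signed sum of the brackets $[v_P,v_Q]$ over the splittings of $\{1,\ldots,k\}$ into two nonempty subsets. It acts on $M(\widetilde V)$, and we put
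\[
T_i(M)(V)=H_i\big(M(\widetilde V)\big).
\]
The functor $M\mapsto M(\widetilde V)$ is exact and commutes with tensor products. Hence $T_i(F^{\otimes a})=0$ for $i>0$, and the $T_i$ are the derived functors of the largest trivial quotient $T_0$. By the graded Nakayama lemma, $M$ is finitely generated if and only if $T_0(M)$ has finite length. Consequently $M$ has a resolution by finitely generated projectives if and only if every $T_i(M)$ has finite length.

For every algebra $P$ used in the next definition, $T_0(P)(V)$ will be a finitely generated commutative $\K$-algebra.

\begin{Definition}
A bounded $P$-module $X$ is \emph{finite over $P$} if $T_i(X)(V)$ is a finitely generated $T_0(P)(V)$-module for every $i$ and every finite-dimensional $V$.
\end{Definition}

\begin{Lemma}\label{lem.formal}
Let $0\to X'\to X\to X''\to0$ be an exact sequence of bounded $P$-modules.
\begin{enumerate}\itemsep=0pt
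\item[$1)$] If two of the three modules are finite, so is the third.
\item[$2)$] A finite module is finitely generated. If $X$ is finitely generated and $X''$ is finite, then $X'$ is finitely generated.
\item[$3)$] Suppose that $P$ and $X$ have compatible filtrations by submodules, finite in each arity. If $\gr X$ is finite over $\gr P$, then $X$ is finite over $P$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Nakayama's lemma, a bounded $P$-module is finitely generated if the value of $T_0$ on a large enough space is. Thus 1) and 2) follow from the long exact sequence. In 3), the spectral sequence of the filtration exhibits $\gr T_i(X)(V)$ as a subquotient of the noetherian $\gr P(V)$-module $T_i(\gr X)(V)$.
\end{proof}

For a right $U$-module $X$, denote by $H_1X$ and $H_0X$ the kernel and the cokernel of the multiplication $X\otimes_UU_+\to X$. As a functor of $V$, its source is $X\otimes V$.

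\begin{Lemma}\label{lem.H1}
If $X$ is finite over $P\otimes U$ and $H_0X$ is finite over $P$, then $H_1X$ is finite over $P$. If $X$ has $J$-order $\le s$, then $H_1X$ has $J$-order $\le s+1$.
\end{Lemma}

\begin{proof}
Evaluated on $\widetilde V$, the two-term complex computes $X(\widetilde V)\otimes^{\mathbb L}_{U(\widetilde V)}\K$. The homology of $U(\widetilde V)$ is $\Sym V$, so the Eilenberg--Moore spectral sequence starts from $\operatorname{Tor}^{\Sym V}_p(T_q(X)(V),\K)$. These spaces are finitely generated over $T_0(P)(V)$, and the first claim follows from the long exact sequence. For the second, among $s+2$ variables of a multilinear element $x\otimes y\in X\otimes V$, at least $s+1$ occur in $x$.
\end{proof}

\section{Bounded modules}\label{sec.bounded}

The first lemma is a version of the construction of traces due to Razmyslov and Zubrilin \cite{RazBook,Zubrilin}; see also \cite{KKR}. We use the following theorem \cite{Procesi}. Given finitely many square matrices over a commutative $\K$-algebra, the traces of their monomials generate a finitely generated $\K$-algebra, and the monomials span a finitely generated module over it.

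\begin{Lemma}\label{lem.conductor}
Let $B\ne\K$ be a bounded commutative algebra of finite type in which the product of two nonzero ideals is nonzero. Then $B$ is contained in a bounded commutative algebra $\widehat B$ such that $\widehat B(V)$ is a finitely generated $\K$-algebra for every finite-dimensional $V$, and some nonzero ideal $\h$ of $\widehat B$ is contained in $B_+$.
\end{Lemma}

\begin{proof}
Let $r$ be the largest number of rows occurring in $B$. We first show that $B$ is a domain. The nilradical is stable under derivations. If it contains a multilinear $g\ne0$, then the values of $g$ on $\K^r$ span a finite-dimensional space of nilpotent elements. So a long product of copies of $g$ in disjoint variables vanishes on $\K^r$, hence vanishes, and $g$ generates a nilpotent ideal. This is impossible, so $B$ is reduced. In a reduced ring annihilators are stable under derivations: differentiate $ab=0$ and multiply by $b$. The hypothesis now excludes zero divisors. Let $K$ be the field of fractions of $B$.

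Choose a multilinear $f=f(x_1,\ldots,x_r)\neq0$ alternating in $x_1,\ldots,x_r$; its other variables are kept fixed. For $g(y)\in B^{(1)}$, alternation in $r+1$ variables gives
\[
g(y)f=\sum_{i=1}^r g(x_i)f(x_1,\ldots,x_{i-1},y,x_{i+1},\ldots,x_r).
\]
Therefore the common kernel $\mathfrak k$ of the $K$-linear maps $g\colon K\otimes F\to K$ is a Lie ideal, and $\mathfrak g=(K\otimes F)/\mathfrak k$ has basis $x_1,\ldots,x_r$. Let $\widehat B\subset K$ be generated by $B$ and by the traces $\tr(u)$ of the elements $u\in U_+$ on $\mathfrak g$. A derivation $\xi$ of $F$ extends to $K$ and preserves $\mathfrak k$, so that $\xi\tr(u)=\tr(\xi u)$. Thus $\widehat B$ is an algebra in our sense, a quotient of $B\otimes\Sym U_+$.

Since $f$ is a volume form on $\mathfrak g$, we have
\[
\tr(u)f(a_1,\ldots,a_r)=\sum_i f(a_1,\ldots,ua_i,\ldots,a_r),\qquad a_i\in F.
\]
Hence $f$ belongs to the ideal $\h=\{h\in B_+\mid h\widehat B\subset B\}$ of $\widehat B$. Multiplying by a copy of $f$ in new variables, we see that $\widehat B$ is bounded.

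Finally, let $V$ be finite-dimensional and let $C$ be generated by the traces of $U(V)$. By the theorem quoted above, $C$ is finitely generated, and the image of $F(V)$ in $\mathfrak g$ lies in the $C$-span of finitely many of its elements. The algebra $B(V)$ is generated by the values on $F(V)$ of finitely many multilinear forms, which factor through $\mathfrak g$. So $\widehat B(V)$ is finitely generated over $C$.
\end{proof}

We call a bounded module $Y$ \emph{stably finite} if, for every coefficient algebra $S$, every quotient of the $S$-module $S\otimes Y$ is finite over $S$. The proof of the next result combines Cohen's argument of the maximal counterexample with an Artin--Rees argument.

\begin{Theorem}\label{thm.basis}
Let $B$ be a commutative algebra of finite type. Let $\mathcal C$ be a class of bounded $B$-modules which is closed under subquotients and contains $B/\Ann X$ for every finitely generated $X\in\mathcal C$. If every finitely generated $Y\in\mathcal C$ with $B_+Y=0$ is stably finite, then every finitely generated $X\in\mathcal C$ is finite over $B$.
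\end{Theorem}

\begin{proof}
Suppose not. Dividing by the annihilator of a counterexample, we may assume $B\in\mathcal C$. Call an ideal \emph{good} if all the finitely generated members of $\mathcal C$ annihilated by it are finite. By Lemma~\ref{lem.formal}, good ideals are finitely generated and products of good ideals are good. By Zorn's lemma there is an ideal maximal among those which are not good. Dividing by it, we may assume that $0$ is the only ideal which is not good. As $B_+$ is good, Lemma~\ref{lem.conductor} applies; let $\h\subset B\subset\widehat B$ be as there.

Let $X\in\mathcal C$ be finitely generated. We show that it is finite, a contradiction. Let $X'$ consist of the elements annihilated by a power of $\h$. Since $\h$ is finitely generated, it annihilates no nonzero element of $X/X'$. If $X/X'$ is finite, then $X'$ is finitely generated, hence annihilated by a good ideal, hence finite. So we may assume $X'=0$.

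Then $C=\h X$ is a $\widehat B$-module under $b\sum h_ix_i=\sum(bh_i)x_i$. Indeed, if $\sum h_ix_i=0$, the right-hand side is annihilated by $\h$. Consider the Rees algebra and the Rees module
\[
P=\widehat B\oplus\h\oplus\h^2\oplus\cdots,\qquad D=C\oplus\h C\oplus\h^2C\oplus\cdots .
\]
Filter them by $P_{\ge e}$ and $P_{\ge e}D$, where $P_{\ge e}$ is the part of arity at least $e$. Substituting a bracket raises the arity, so $S=\gr P$ is a coefficient algebra. Moreover $\gr D$ is a quotient of $S\otimes Y$, where $Y=C/\widehat B_+C$ is a finitely generated member of $\mathcal C$ annihilated by $B_+$. By hypothesis and Lemma~\ref{lem.formal}, $D$ is finite over $P$.

Fix $i$ and $V$. It follows that, for large $k$, the multiplication
\[
\h(V)\otimes T_i(\h^kC)(V)\to T_i(\h^{k+1}C)(V)
\]
is surjective. So the kernel of $T_i(X)(V)\to T_i(X/\h^{k+2}X)(V)$ is contained in $B_+(V)\,T_i(X)(V)$. The target is noetherian because $\h^{k+2}$ is good. By Nakayama's lemma, $T_i(X)(V)$ is finitely generated.
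\end{proof}

\begin{Theorem}\label{thm.solvable}
Let $S$ be a coefficient algebra and $M$ a bounded finitely generated $S$-module. If $M$ has order $0$ with respect to some term of the derived series of $F$, then $M$ is finite over $S$.
\end{Theorem}

\begin{proof}
If $M$ is trivial, then $T_i(M)(V)$ is the part of homological degree $i$ of $M(\widetilde V)$, which is finitely generated over $S(V)$. Let now $J\subset[F,F]$ be a verbal ideal. A finitely generated $S$-module of $[J,J]$-order $0$ is a quotient of a finite sum of modules $S\otimes(F/[J,J])^{\otimes a}$, and so has finite $J$-order. It is therefore enough to prove the following for $s\ge1$, where order means $J$-order: if bounded finitely generated modules of order $<s$ are finite over all coefficient algebras, so are those of order $\le s$.

\emph{Step 1. Every bounded finitely generated $S\otimes U^{\otimes j}$-module of order $<s$ is finite.} By the Poincar\'e--Birkhoff--Witt filtration and Lemma~\ref{lem.formal}, we may replace the algebra by $B=S\otimes\Sym(F^{\oplus j})$. Then Theorem~\ref{thm.basis} applies to the class of bounded $B$-modules of order $<s$. Indeed, multiplication by the multilinear generators of $X$ embeds $B/\Ann X$ in a finite sum of derivatives of $X$.

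Let $M$ have order $\le s$. The inner derivations by elements of $J$ act $S$-linearly on $M$, and any product of $s+1$ of them is zero. Filtering $M$ accordingly and using Lemma~\ref{lem.formal}, we may assume that they act as zero.

\emph{Step 2. Construction of finite modules $\Theta^j$.} Call an element of $M^{(j)}$ \emph{negligible} if it vanishes whenever all the marked variables are replaced by elements of $J$. Let $X_0$ be the quotient of $M^{(j)}$ by the negligible elements. It is bounded, finitely generated over $S\otimes U^{\otimes j}$ and of order $\le s-j$; it vanishes for $j>s$. For $1\le l\le j$ put $X_l=H_1X_{l-1}$, with respect to the $l$th marked variable. By Lemma~\ref{lem.H1}, $X_{l-1}$ and its quotient $H_0X_{l-1}$ have order $\le s-j+l-1<s$. Step~1 and the same lemma show inductively that $X_l$ is finite over $S\otimes U^{\otimes(j-l)}$, for $j\geq1$ and $0\le l\le j$.

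Let $dV$ be an odd copy of $V$, and let $z$ be a further variable. On $M(V\oplus dV\oplus\K z)$ we have the odd derivations defined, for $y\in V$, by
\[
d\colon\ y\mapsto dy,\qquad\qquad \iota\colon\ dy\mapsto[z,y],
\]
and vanishing on the other generators. They satisfy $d\iota+\iota d=\ad z$. Both commute with the substitutions $y\mapsto a$, $dy\mapsto da$, for $a\in F(V)$. Regard $z$ and the letters $dy$ as marked; then both preserve negligible elements. Let $\Theta^j$ be the module of the elements $\omega\in M(V\oplus dV)$ of degree $j$ in $dV$ for which $\iota\omega$ is negligible, taken modulo negligible elements. Thus $\Theta^0=M$. Up to sign, $\iota$ identifies $U\otimes dV$ with $U_+z$. Hence, for $j\geq1$, $\Theta^j$ is the skew-symmetric part of $X_j$, and is finite over $S$.

\emph{Step 3. The complex $\Theta^\bullet$.} Elements $\ad z(\omega)$ are negligible, because $J$ acts as zero by inner derivations. Hence $d$ induces a complex
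\[
0\to M\to\Theta^1\to\cdots\to\Theta^s\to0 .
\]
It is $S$-linear: for $b\in S$ the product $db\cdot\omega$ is negligible, since $S$ is trivial.

A derivation $\xi$ of $F(V)$ with values in $J$ acts as $di_\xi+i_\xi d$, where $i_\xi$ is the odd derivation $dy\mapsto\xi(y)$. This derivation anticommutes with $\iota$ and preserves negligible elements, so it acts on $\Theta^\bullet$. Therefore the cohomology has order $0$.

We conclude by descending induction, starting with $j=s$. If the module of $j$-cocycles is finite, then $H^j$ is finitely generated of order $0$, hence finite. So the module of $j$-coboundaries is finite and, if $j\ge2$, so is that of $(j-1)$-cocycles. In the end $dM$ is finite. Then $H^0$ is finitely generated of order $0$, hence finite, and $M$ is finite.
\end{proof}

\section{Invariant operators of nonpositive weight}\label{sec.bott}

Let $A(V)$ be the algebra of differential polynomials in the letters $y\in V$, and give $y^{(k)}$ the \emph{weight} $k-1$. The formula $[a,b]=ab'-a'b$ makes $A$ an algebra in the category of modules. We view $y^{(k)}$ as the $k$th derivative at $0$ of a formal vector field $y(t)\partial_t$. Then the group $G$ of formal coordinate changes $t\mapsto t+O(t^2)$ acts on $A$ and commutes with substitutions. It fixes the undifferentiated letters, and its Lie algebra $\mathfrak l$ lowers the weight. The module $E_w$ consists of the $G$-invariants of weight $w$. We put
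\[
R=E_0,\qquad E_{\le w}=\bigoplus_{v\le w}E_v,\qquad \mathcal B=E_{\le0}.
\]
The image of $F$ in $E_{-1}$ is $L=F/I$, where $I$ is the ideal of identities of vector fields on the line.

For $a\in L$, the inner derivation $\ad a$ acts on $E_w$ as the Lie derivative $\mathcal L_a\psi=a\psi'+wa'\psi$. We denote by $W(a,b,c)\in R$ the Wronskian. Expanding the cyclic sums gives
\begin{equation}\label{equ.cyclic}
\sum_{\rm cyc}[a,b]\,c=0,\qquad
\sum_{\rm cyc}\mathcal L_{[a,b]}\mathcal L_c=\sum_{\rm cyc}\mathcal L_c\mathcal L_{[a,b]}=w(1-w)\,W(a,b,c).
\end{equation}
The operator on the right is the action of the associative standard polynomial $s_3(a,b,c)\in U$; its use goes back to Razmyslov \cite{Razmyslov}.

\begin{Definition}
A module $M$ is \emph{narrow} if, for every $i$, the Young diagrams of $T_i(M)$ have a bounded number of boxes outside the first row.
\end{Definition}

If two terms of a short exact sequence are narrow, so is the third. If $\gr M$ is narrow for a filtration finite in each arity, so is $M$.

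We use two classical facts \cite[Sections~2.3 and~4.1]{Weyman}. The first is that a nonempty diagram occurring in $\Lambda^m(\Lambda^2V)$ has its first column longer by one than its first row, and that the diagram left after removing the first row and column is again of this kind. The second is Bott's theorem. Let $0\to\mathcal R\to V\otimes\mathcal O\to\mathcal O(1)\to0$ be the tautological sequence on $\mathbb P=\operatorname{Proj}\Sym V$. Then $H^j(\mathbb P,\mathcal O(e)\otimes\Sch_\lambda\mathcal R)$ equals $\Sch_\mu V$ if the sequence
\begin{equation}\label{equ.bott}
\mu=(\lambda_1-1,\ldots,\lambda_j-1,\,e+j,\,\lambda_{j+1},\ldots)
\end{equation}
is nonincreasing, and vanishes otherwise.

\begin{Theorem}\label{thm.narrow}
The module $\mathcal B$ is narrow. For $p\ge0$, the only diagrams which can occur in $T_0(E_{-p})$ are $(p)$, the diagram $(1,1,1,1)$ if $p=1$, and the diagrams $(k,1,1)$ if $p=0$.
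\end{Theorem}

\begin{proof}
We work in weight $-p\le0$ and in a fixed degree $n$, on a space $V$ with basis $x_1,\ldots,x_N$, where $N>n$. Let $\mathbb H_i$ be the homology of the total complex of the graded Chevalley--Eilenberg complex $C^\bullet(\mathfrak l;A(\widetilde V))$, with cochain degree counted negatively. Only the weights $\le0$ of $A(\widetilde V)$ occur in it.

\emph{Localization.} In these weights and in degree $n$, the algebra $A(\widetilde V)$ is resolved by its \v Cech complex for the open sets $x_i\ne0$. Indeed, the defect is spanned by the monomials in which every $x_i$ has a negative exponent. If these exponents add up to $-q\le-N$, the weight condition requires at least $q$ undifferentiated letters from $\Lambda^{\ge2}V$. The degree is then at least $2q-q>n$.

A formal vector field with nonzero constant term $\gamma$ is taken to $\gamma\partial_t$ by a unique element of $G$, which depends polynomially on its coefficients and on $\gamma^{-1}$. So every term of the \v Cech complex is the tensor product of its invariants with the coordinate ring of $G$, and has no higher $\mathfrak l$-cohomology. Applying these two observations in each homological degree, we find that $\mathbb H$ is the hypercohomology of a complex $\mathcal K$ of homogeneous vector bundles on $\mathbb P$. The sections of $\mathcal K$ over $x_i\neq0$ are the $G$-invariants of $A(\widetilde V)[x_i^{-1}]$ of weight $-p$ and degree $n$.

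\emph{The fibre.} Write $V=\K x\oplus V'$. The fibre of $\mathcal K$ at the point where $\mathcal R=V'$ is obtained by inverting $x$ and setting $x^{(k)}=0$ for $k\ge1$ and $y=0$ for $y\in V'$. The letters other than $x$ are the $y$ and the $x\wedge y$, for $y\in\widetilde{V'}$. Filter the fibre by the number of these letters. The leading differential is
\[
(x\wedge y)^{(k)}\mapsto\pm\, x\,y^{(k+1)}.
\]
Its homology is the free graded commutative algebra over $\K[x^{\pm1}]$ on the undifferentiated letters from $\Lambda^{\ge2}V'$. A product of $m$ such letters has weight $-m$. Hence the composition factors of the $h$th homology bundle of $\mathcal K$ have the form $\mathcal O(p-m)\otimes\Sch_\lambda\mathcal R$, where $\lambda$ occurs in a product of $m$ letters of total homological degree $h$. We have
\[
m\le h,\qquad |\lambda|=h+m,\qquad n=h+p .
\]
The letters from $\Lambda^2V'$ are odd, and the others account for at most $3(h-m)$ boxes. So $\lambda$ contains a diagram $\nu$ occurring in $\Lambda(\Lambda^2V')$ with $|\lambda|-|\nu|\le3(h-m)$.

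\emph{The estimate.} Suppose that such a bundle has $H^j=\Sch_\mu V\neq0$. It contributes to $\mathbb H_i$ with $i=h-j$. Put $c=p-m+j$. Then $c\ge0$, by \eqref{equ.bott} if $j<N-1$, and because $m\le n<N$ otherwise. We claim that
\begin{equation}\label{equ.estimate}
i\ge0,\qquad n-\mu_1\le 8i+3 .
\end{equation}
If $j=0$, then $n-\mu_1=|\lambda|\le2i$. Let $j>0$. Then $\lambda_j\ge c+1$, so that
\[
(c+1)j\le h+m\le2h,\qquad n-\mu_1=|\lambda|+c+1-j-\lambda_1 .
\]
If $c\ge2$, this gives $j\le2i$ and $n-\mu_1\le|\lambda|\le6i$. If $c=1$, it gives $0\le h-m\le2i$. If $c=0$, then $j\le m$ and so $0\le h-m\le i$. In these last two cases $\nu$ has at least $j-6i$ rows. Thus $\lambda_1\ge j-6i-1$, and \eqref{equ.estimate} follows.

Let us list the contributions with $i=0$. For $j=0$ we get $\mu=(p)$. For $j>0$ we must have $c\le1$ and $m=h=j$, so $\lambda$ occurs in $\Lambda^j(\Lambda^2V')$. If $c=1$, then $\lambda=(2^j)$, whence $j=3$, $p=1$ and $\mu=(1,1,1,1)$. If $c=0$, then $p=0$ and $\lambda$ has exactly $j$ rows, whence $\lambda=(j-1,2,2,1^{j-3})$ and $\mu=(j-2,1,1)$.

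\emph{Conclusion.} There is a spectral sequence from $T_i(H^q(\mathfrak l;A))$ to $\mathbb H_{i-q}$. Suppose that $H^q(\mathfrak l;A)\ne0$ in weight $-p$ for some $q>0$. In the least degree $n$ where this happens we would get $\mathbb H_{-q}\ne0$, against \eqref{equ.estimate}. Therefore $\mathbb H_i=T_i(E_{-p})$. The bound \eqref{equ.estimate} does not depend on $p$, so $\mathcal B$ is narrow.
\end{proof}

\begin{Remark}
The vanishing of $H^{q}(\mathfrak l;A)$ obtained in the last step is close to the freeness theorems of Feigin and Fuchs \cite{FF} for tensor products of density modules. The geometry behind the localization is that of the subalgebras of codimension one in a free Lie algebra, which also underlies \cite{DPWZ}.
\end{Remark}

Denote by $E_w^{(e)}(x)$ the space of the elements of $E_w$ which involve a letter $x$ and are multilinear in $e$ further letters $y_1,\ldots,y_e$. Setting $x=1$, $x^{(k)}=0$ for $k\ge 1$, and writing $t_l^k$ for $y_l^{(k)}$, we get a map
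\begin{equation}\label{equ.symbol}
E_w^{(e)}(x)\to\K[t_1,\ldots,t_e].
\end{equation}
It is injective, because $G$ rectifies $x$ and the weight determines the power of $x$. It turns the substitution $y_l\mapsto[x,y_l]$ into multiplication by $t_l$.

\begin{Lemma}\label{lem.onevariable}
If $E_w$ is narrow, then every $T_i(E_w)$ has finite length.
\end{Lemma}

\begin{proof}
Write $V=\K x\oplus V'$. It suffices to show that the part of $E_w(\widetilde V)$ of any fixed degree $d$ in $V'$ has finite-dimensional homology. Filter it by the number $e\le d$ of letters other than $x$. The leading differential is $x\wedge y\mapsto\pm[x,y]$. So each graded piece is a direct summand of a finite sum of copies of the Koszul complex of $E_w^{(e)}(x)$ with respect to $t_1,\ldots,t_e$. By \eqref{equ.symbol} this module is an ideal of a polynomial ring, so its Koszul homology is finite-dimensional.
\end{proof}

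The case $p=1$ of the next statement is the theorem of \cite{DMS}.

\begin{Corollary}\label{cor.generators}
The ideal $R_+$ is spanned by the Wronskians $W(a,b,c)$ with $a,b,c\in L$. For $p\ge1$ we have $E_{-p}=L^p=V^{p-1}L$, the products being taken in $A$. In particular $\mathcal B$ is of finite type, $T_0(R)$ has finite length, and $T_0(\mathcal B)$ is a finitely generated $\Sym V$-module.
\end{Corollary}

\begin{proof}
A highest weight vector of shape $(k,1,1)$ in $R$ is sent by \eqref{equ.symbol} to a skew-symmetric polynomial divisible by $t_1t_2$. This is a multiple of $t_1t_2(t_2-t_1)$, the image of $W(x,y_1,y_2)$. So by Theorem~\ref{thm.narrow} the Wronskian generates $R_+$.

An operator alternating in four variables has total order at least $6$, so $(1,1,1,1)$ does not occur in $E_{-1}$. Hence $E_{-p}$ is generated by $x^p$ and equals $L^p$. Finally, take a product of two Lie monomials of degree at least $2$, and write the shorter one as $[a,b]$. The first identity in \eqref{equ.cyclic} lowers the smaller of the two degrees. Therefore $L^2=VL$.
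\end{proof}

\section{Proof of Theorem~\ref{thm.operators}}

Let $\p\subset R$ be the span of the elements $\mathcal L_a\phi=a\phi'$, with $a\in L$ and $\phi\in R$. It is a nonzero ideal, since $RL=L$.

\begin{Lemma}\label{lem.small}
For every $k\geq1$, the Lie algebra $L/R_+^kL$ is solvable and the module $\mathcal B/\p^k\mathcal B$ is bounded.
\end{Lemma}

\begin{proof}
Every Lie algebra satisfies $2[[a,b],[c,d]]=s_3(a,b,c)d-s_3(a,b,d)c$, cf.\ \cite[Lemma~2.1]{IM}. So by \eqref{equ.cyclic} the algebra $L_0=L/R_+L$ is metabelian, and hence bounded. Solvability follows from the inclusions $[R_+^kL,R_+^kL]\subset R_+^{2k}L$.

Put $\bar R=R/\p$. The quotient $\bar L=L/\p L$ is a Lie algebra over $\bar R$. The Wronskian is $\bar R$-trilinear on it, because
\[
W(\phi a,b,c)-\phi W(a,b,c)=\mathcal L_a\mathcal L_{[b,c]}\phi-2\mathcal L_{[a,[b,c]]}\phi .
\]
Let $g$ be an alternating $\bar R$-multilinear form in four variables on $\bar L$. The product $W(a,b,c)\,g(y_1,\ldots,y_4)$ vanishes when alternated in $a,b,c,y_1$, since $W(a,b,c)\,y_1$ does. The natural map $\Lambda^4\otimes\Lambda^3\to\Lambda^3\otimes\Lambda^4$ is an isomorphism, so the product itself vanishes. Thus a product of two Wronskians of Lie monomials vanishes in $\bar R$ when alternated in seven variables, and $\bar R_+^2$ is bounded. As $\bar R_+/\bar R_+^2$ is a quotient of $\Lambda^3L_0$, the module $\bar R$ is bounded. So is $\bar L$, which as a functor of $V$ is a quotient of $\bar R\otimes L_0$.

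Choose a $GL$-stable complement $R^\circ$ of $\p$ in $R$. Induction on the degree gives $\p=U_+R^\circ$, where $U$ acts by Lie derivatives. These commute modulo shorter products. So the last argument of Corollary~\ref{cor.generators}, applied to the second identity in \eqref{equ.cyclic} with $w=0$, shows that $U_+$ acts on $R$ through the span of the operators $\mathcal L_a\circ\sigma$, where $a\in L$ and $\sigma$ is a symmetrized product of Lie derivatives along letters. Hence $\p/\p^2$ is a quotient of the functor $\bar L\otimes\Sym V\otimes\bar R$, and is bounded. It follows that $R/\p^k$ is bounded. Then so is $L/\p^kL$, a quotient of the functor $R/\p^k\otimes L_0$, and so is $\mathcal B/\p^k\mathcal B$, by Corollary~\ref{cor.generators}.
\end{proof}

Let $X$ be an $R$-module of $I$-order $0$, so that elements of $L$ can be substituted in it. For a multilinear element $f(y)$ of $X$, with the other variables not displayed, and for $\phi\in R$, we put
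\[
(\delta_\phi f)(y)=f(\phi y)-\phi f(y).
\]
These operators commute. In $A$ we have
\begin{equation}\label{equ.delta}
\delta_\phi^k\,y^{(l)}=0\quad\text{for }l<k,\qquad\qquad \delta_\phi^k\,y^{(k)}=k!\,(\phi')^k\,y .
\end{equation}

\begin{Definition}
The module $X$ is \emph{local} if for every multilinear $f\in X$ there is an $N$ such that $(\delta_\phi^Nf)(\phi y)=0$ for every variable $y$ of $f$ and every $\phi\in R_+$.
\end{Definition}

By \eqref{equ.delta}, $A$ is local. Locality passes to subquotients. It also passes to tensor products with $V^{\otimes c}$, because the substitution $y\mapsto\phi y$ kills the terms in which $y$ lies in a factor $V$. When convenient, we regard $R$-modules as $\mathcal B$-modules through the projection $\mathcal B\to R$.

\begin{Lemma}\label{lem.torsion}
Let $X$ be a finitely generated local $\mathcal B$-module annihilated by a power of $\p$. Then $X$ is a noetherian $\mathcal B$-module, it is finite over $\mathcal B$, and it is narrow. If $\mathcal B$ acts through $R$, then every $T_i(X)$ has finite length.
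\end{Lemma}

\begin{proof}
Suppose that a local module is annihilated by an ideal $\mathfrak c\subset R_+$, and let $f$ be a multilinear element. Then $f(\phi^{N+1}y)=0$ for every $\phi\in\mathfrak c$. By polarization, the module generated by $f$ under substitutions is a quotient of a tensor power of $L/\mathfrak c^{N+1}L$.

Take for $\mathfrak c$ a power of $\p$. By Lemma~\ref{lem.small}, all the modules $X$ as in the statement are bounded; let $\mathcal C$ be the class of their subquotients. It contains $\mathcal B/\Ann X$. Now take $\mathfrak c=R_+$. By Lemma~\ref{lem.small} and Theorem~\ref{thm.solvable}, every finitely generated member of $\mathcal C$ annihilated by $\mathcal B_+$ is stably finite. By Theorem~\ref{thm.basis}, all the quotients of $X$ are finite over $\mathcal B$. So all its $\mathcal B$-submodules are finitely generated.

Finally, $T_i(X)$ is bounded, being a subquotient of a finite sum of functors $X^{(j)}\otimes V^{\otimes k}$. So it is generated over $T_0(\mathcal B)$ by a subfunctor of finite length. The remaining claims follow from Corollary~\ref{cor.generators} and Pieri's rule.
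\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.operators}]
By Lemma~\ref{lem.onevariable} it suffices to show that every $E_w$ is narrow. For $w\le0$ this is Theorem~\ref{thm.narrow}. Let $w\ge1$, and assume the result in lower weights. Then $E_{\le w-1}$ is narrow and finitely generated over $\mathcal B$.

The derivative $D=E_{w-1}^{(1)}$ is narrow. To see this, take the derivative of a resolution of $E_{w-1}$ by finite sums of modules $F^{\otimes a}$. It is a resolution of $D$ by finite sums of the projective modules $U\otimes F^{\otimes(a-1)}$, and $T_0$ of such a module is $\Sym V\otimes V^{\otimes(a-1)}$.

Filter $D$ by the order in the marked variable $z$, as in \cite[Section~4]{DPWZ} and \cite{HC}. The coefficient of the highest derivative $z^{(k)}$ is an invariant of weight $w-k$, and the part of order zero is $E_wz$. So
\[
\gr D=E_w\oplus Q,\qquad Q=\bigoplus_{k\ge1}Q_k,\qquad Q_k\subset E_{w-k}.
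\]
We can multiply by elements of $R$, and the substitution $z\mapsto[a,z]$ multiplies the leading coefficient by $a$. By Corollary~\ref{cor.generators}, $Q$ is therefore a $\mathcal B$-submodule of $E_{\le w-1}$, and $E_wE_{-k}\subset Q_k$. Since $\p^w\subset E_wE_{-w}$, the quotient $E_{\le w-1}/Q$ is annihilated by $\p^w$. It is narrow by Lemma~\ref{lem.torsion}. Hence $Q$ is narrow, then $D/E_wz$ is, and finally so is $E_w$.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}

We first pass from $E_w$ to its submodules.

\begin{Lemma}\label{lem.noetherian}
Let $w\ne0,1$. For every $c\ge 0$ the module $E_w\otimes V^{\otimes c}$ is noetherian. For every submodule $N\subset E_w^{\oplus r}$, all the $T_i(N)$ have finite length.
\end{Lemma}

\begin{proof}
Inner derivations act as zero on the module $V$. So by \eqref{equ.cyclic} and Corollary~\ref{cor.generators}, every submodule $N$ of $E_w\otimes\Sch_\lambda V$ is an $R$-submodule. We claim that, if $N\ne0$, then it contains $\p^kE_w\otimes\Sch_\lambda V$ for some $k$. Both assertions then follow from Lemma~\ref{lem.torsion} and Theorem~\ref{thm.operators}.

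Let first $\mathfrak a$ be a nonzero ideal of $R$. Take a multilinear $f\in\mathfrak a$ containing a monomial $y_1^{(k_1)}\cdots y_n^{(k_n)}$. All the monomials of $f$ have total order $n$. Apply $\delta_\phi^{k_l}$ in the variable $y_l$, for each $l$, and then replace every $y_l$ by $a\in L$. By \eqref{equ.delta} only the chosen monomial survives, and we get $(a\phi')^n\in\mathfrak a$. Polarization in $a$ and $\phi$ gives $\p^n\subset\mathfrak a$.

Now take a multilinear element of $N$ with a nonzero term $y_1^{(k_1)}\cdots y_n^{(k_n)}\otimes v$. Perform the same operations, with $a\in[L,L]$ and $\phi$ in new variables. The terms in which some $y_l$ lies in $\Sch_\lambda V$ vanish, and we get $a^n(\phi')^{n+w}\otimes v\in N$. So $N$ contains $N_1\otimes\Sch_\lambda V$ for a nonzero submodule $N_1\subset E_w$. The ideal $\mathfrak a=N_1E_{-w}$ is nonzero and $\mathfrak aE_w\subset N_1$. This proves the claim.
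\end{proof}

By \cite[Theorem~1.1]{DPWZ}, see also \cite{HC}, the verbal ideal $I$ is generated by $\st_5$. We put
\[
\widehat L=F/[I,F],\qquad C=I/[I,F],\qquad M=C^{(1)},
\]
and call $z$ the marked variable of $M$. A bracket $[p,q]$ in $\widehat L$ depends only on the images of $p$ and $q$ in $L$. Hence $[\widehat L,\widehat L]$ has $I$-order $0$, and the substitutions $z\mapsto\phi z$ make $M$ an $R$-module.

Since $C$ is central, $\ad a$ acts on $M$ as the substitution $z\mapsto-[a,z]$. In particular $M$ is a finitely generated module. Moreover $s_3$ is fixed by the antipode of $U$, so $s_3(a,b,c)$ acts on $M$ as multiplication by $-2W(a,b,c)$. Thus every submodule of $M\otimes V^{\otimes c}$ is an $R$-submodule.

\begin{Lemma}\label{lem.jets}
The module $M$ is local. Moreover, for every multilinear $f(y)\in M$ there are an integer $n$ and a nonzero $h\in R$ with the following property. If $\phi_i\in R$ and $b_i\in L$ satisfy $\sum_i\phi_ib_i^{(l)}=0$ for all $l\le n$, then
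\[
h\sum_i\phi_if(b_i)=0,
\]
whatever is substituted for the other variables of $f$.
\end{Lemma}

\begin{proof}
Let $\Lambda$ be the part of $\widehat L$ which is bilinear in $y$ and $z$. On it, $\delta_\phi$ is the difference of the substitutions $y\mapsto\phi y$ and $z\mapsto\phi z$. Let $\Lambda'\subset\Lambda$ be spanned by the brackets $[a,g(y,z)]$ in which $a$ involves neither $y$ nor $z$. Here $g\in L$ is a bidifferential operator, and $\delta_\phi$ lowers its total order.

Modulo $\Lambda'$, the space $\Lambda$ is spanned by the brackets $[p,q]$, where $p=uy$ and $q=vz$ lie in $L$ and $u$, $v$ are differential operators. The Jacobi identity gives $[\mathcal L_ap,q]\equiv-[p,\mathcal L_aq]$. Applying this to $s_3$, we get $[\phi p,q]\equiv[p,\phi q]$ for $\phi\in R$. Hence
\[
\delta_\phi[uy,vz]\equiv[(u\phi-\phi u)y,vz]-[uy,(v\phi-\phi v)z],
\]
and again the order drops. So $f$ is killed by a long enough product of operators $\delta_\phi$ in which the $\phi$ are Wronskians of distinct new variables. By substitution and Corollary~\ref{cor.generators}, $M$ is local.

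Let $\psi=a\phi'\ne0$, in new variables. On $L$ we have $\mathcal L_{\phi a}=\phi\mathcal L_a-\psi$. The two congruences above give
\[
0\equiv[\mathcal L_{\phi a}p,q]+[p,\mathcal L_{\phi a}q]\equiv-3[p,\psi q].
\]
If $N$ exceeds the order of $v$, then $v(\psi^Nz)$ is $\psi$ times an invariant operator of weight $-1$, that is, $\psi$ times an element of $L$. So $hf\in\Lambda'$ for $h=\psi^N$ with $N$ large, say $hf=\sum_k[a_k,g_k(y,z)]$. Let $n$ bound the total orders of the $g_k$ in $y$ and $z$; this bound is not affected by substitutions in the other variables. Differentiating the hypothesis, we get $\sum_i\phi_i^{(j)}b_i^{(l)}=0$ for $j+l\le n$. Therefore $\sum_ig_k(b_i,\phi_iz)=0$ for every $k$.
\end{proof}

\begin{Lemma}\label{lem.kernel}
Let $Z$ be the intersection of the kernels of all the morphisms of modules $M\to E_2$. Then $M/Z$ embeds in some $E_2^{\oplus r}$, and $Z$ is finitely generated and annihilated by a power of $\p$.
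\end{Lemma}

\begin{proof}
Since $M$ is finitely generated, the morphisms $M\to E_2$ form a finite-dimensional space, and this gives the embedding. By Lemma~\ref{lem.noetherian}, $T_1(M/Z)$ has finite length. Hence so has $T_0(Z)$, and $Z$ is finitely generated.

Let $K$ be the field of fractions of $R$. Fix a letter $x$, and extend $\mathcal L_x$ to a derivation of $K$. For $a\in L$ the ratio $a/x=a\phi'/(x\phi')$ lies in $K$. The Taylor expansion
\[
\tau\colon\ K\otimes L\to K[[t]]\partial_t,\qquad \tau(a)=\sum_{l\ge0}\mathcal L_x^l(a/x)\frac{t^l}{l!}\,\partial_t,
\]
is a homomorphism of Lie algebras over $K$. Its image is dense: if $\phi'\ne0$, then $\sum_j\binom kj(-\phi)^{k-j}\otimes\phi^jx$ is sent to a field vanishing to order exactly $k$.

Let $\ell\colon M\to K$ be an $R$-linear map. For a multilinear $f\in M$, extend $\ell(f(a_1,\ldots,a_m))$ to a $K$-multilinear form on $K\otimes L$. By Lemma~\ref{lem.jets}, this form depends only on finite jets of $\tau(a_1),\ldots,\tau(a_m)$. So it is given by a unique multilinear differential polynomial $\Phi(f)\in K\otimes A$, evaluated at $t=0$. By uniqueness, $\Phi$ commutes with substitutions, the elements of $K$ being treated as constants.

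Let $b=\sum_i\phi_i\otimes b_i\in R\otimes L$ satisfy $\sum_i\phi_ib_i=0$. Then $\tau(b)=(\rho t+\cdots)\partial_t$, where
\[
\rho=\sum_i\phi_ib_i'=-\sum_i\phi_i'b_i\in R.
\]
The operator $\sum_i\phi_i\ad b_i$ acts on $M$ as the substitution $z\mapsto-\sum_i[b_i,\phi_iz]=2\rho z$. By density, every formal vector field $(\rho t+\cdots)\partial_t$ multiplies $\Phi(f)$ by $2\rho$. This means that $\Phi(f)\in K\otimes E_2$. The components of $\Phi$ in a basis of $K$ over $\K$ are thus morphisms $M\to E_2$. Hence $\Phi$ vanishes on $Z$, and so does $\ell$.

As $\ell$ is arbitrary, every multilinear generator $g$ of $Z$ satisfies $hg=0$ for some nonzero $h\in R$. This relation implies $h^2\xi(g)=0$ for every derivation $\xi$. Renaming the variables of $g$ one at a time by derivations, we may therefore assume that $g$ and $h$ have no variable in common. Then the ideal generated by $h$ annihilates the submodule generated by $g$. This ideal contains a power of $\p$, by the proof of Lemma~\ref{lem.noetherian}.
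\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $k\ge0$. By Lemmas~\ref{lem.jets}, \ref{lem.kernel} and~\ref{lem.torsion}, $Z\otimes V^{\otimes k}$ is a noetherian $R$-module. All its submodules are $R$-submodules, so it is a noetherian module. By Lemma~\ref{lem.noetherian}, $(M/Z)\otimes V^{\otimes k}$ is noetherian too. Hence $M\otimes V^{\otimes k}$ is noetherian.

The derivative of $C\otimes V^{\otimes k}$ is the direct sum of $M\otimes V^{\otimes k}$ and of $k$ copies of $C\otimes V^{\otimes(k-1)}$. Taking the derivative preserves strict inclusions between submodules of $C\otimes V^{\otimes k}$. By induction on $k$, the module $C\otimes V^{\otimes k}$ is noetherian.

Put $I_0=I$ and $I_{k+1}=[I_k,F]$. The verbal ideal $I_c$ is generated by the left-hand side of \eqref{equ.main}. The iterated bracket maps $C\otimes V^{\otimes k}$ onto $I_k/I_{k+1}$, and $F/I=E_{-1}$ is noetherian by Lemma~\ref{lem.noetherian}. Therefore $F/I_c$ is noetherian, and every verbal ideal containing $I_c$ is finitely generated.
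\end{proof}

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{DMS}
Dotsenko V., Mashurov F., Sartayev B., Invariant operations on vector fields on the line are Lie polynomials, arXiv:2611.11900.

\bibitem{DPWZ}
Dotsenko V., Petukhov A., Wang H., Zhang B., Lie and weak identities of polynomial vector fields on the line, arXiv:2612.49046.

\bibitem{Drensky}
Drensky V., Finite basis problem for varieties of algebraic systems, arXiv:2602.18805.

\bibitem{FF}
Feigin B.L., Fuchs D.B., Homology of the Lie algebra of vector fields on the line, \emph{Funct. Anal. Appl.} \textbf{14} (1980), 201--212.

\bibitem{FR}
Ferrari Ruffino F., Graded identities of the Virasoro algebra, arXiv:2608.28721.

\bibitem{Fresse}
Fresse B., Modules over operads and functors, \emph{Lecture Notes in Math.}, Vol.~1967, Springer, Berlin, 2009.

\bibitem{HC}
Hao, Chen, A basis for the Lie identities of polynomial vector fields on the line, preprint, 2026, as cited in \cite{DPWZ}.

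\bibitem{Iltyakov}
Il'tyakov A.V., On finite basis of identities of Lie algebra representations, \emph{Nova J. Algebra Geom.} \textbf{1} (1992), 207--259.

\bibitem{IM}
Ismailov N., Mashurov F., Solvable Lie algebras satisfying the standard identity of degree five, arXiv:2612.48930.

\bibitem{KKR}
Kanel-Belov A., Karasik Y., Rowen L.H., Computational aspects of polynomial identities, Vol.~1, Kemer's theorems, 2nd ed., CRC Press, Boca Raton, 2016.

\bibitem{Kemer}
Kemer A.R., Finite basability of identities of associative algebras, \emph{Algebra i Logika} \textbf{26} (1987), 597--641.

\bibitem{Kirillov}
Kirillov A.A., Invariant operators on geometric quantities, \emph{J. Soviet Math.} \textbf{18} (1982), 1--21.

\bibitem{PT}
Pham T.A., Tan H., Nonzero central quotients of the Virasoro enveloping algebra are simple, arXiv:2611.33310.

\bibitem{Procesi}
Procesi C., The invariant theory of $n\times n$ matrices, \emph{Adv. Math.} \textbf{19} (1976), 306--381.

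\bibitem{Quillen}
Quillen D., Rational homotopy theory, \emph{Ann. of Math.} \textbf{90} (1969), 205--295.

\bibitem{Razmyslov}
Razmyslov Yu.P., Simple Lie algebras satisfying the standard Lie identity of degree~5, \emph{Math. USSR-Izv.} \textbf{26} (1986), 553--590.

\bibitem{RazBook}
Razmyslov Yu.P., Identities of algebras and their representations, \emph{Transl. Math. Monogr.}, Vol.~138, Amer. Math. Soc., Providence, 1994.

\bibitem{VL}
Vaughan-Lee M.R., Varieties of Lie algebras, \emph{Quart. J. Math. Oxford (2)} \textbf{21} (1970), 297--308.

\bibitem{Weyman}
Weyman J., Cohomology of vector bundles and syzygies, \emph{Cambridge Tracts in Math.}, Vol.~149, Cambridge University Press, Cambridge, 2003.

\bibitem{Zubrilin}
Zubrilin K.A., Algebras satisfying Capelli identities, \emph{Sb. Math.} \textbf{186} (1995), 359--370.

\end{thebibliography}

\end{document}
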